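# A short proof of the Bondi–Flandoli theorem on the Kolmogorov equation for Volterra equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondi and Flandoli lifted Volterra equations with additive fractional noise to $L^2(0,T;\mathbb R^d)$ and solved the associated backward Kolmogorov equation. We show that an explicit deterministic change of variables removes the drift from the lifted equation and leaves the noise unchanged. Their theorem then follows from one contraction estimate, the inverse function theorem, and Itô's formula for a Gaussian process. The proof also removes two of their hypotheses and applies to every square-integrable Volterra noise kernel.

## 1. Setting and previous results

Let $H=L^2(0,T;\mathbb R^d)$, with norm $\|\cdot\|$. Give its dense subspace $\Lambda=C([0,T];\mathbb R^d)$ the same norm. Put
$$
K=L^2(0,T;H)=L^2((0,T)^2;\mathbb R^d),\qquad H_t=\{h\in H: h=0\text{ a.e. on }(0,t)\}.
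$$
The subspaces $H_t$ are closed and decrease with $t$.

Fix $\beta\in(0,1]$. Call a map $f$ between normed spaces *regular* if it is twice Fréchet differentiable and
$$
N(f):=\sup_x\|Df(x)\|+\sup_x\|D^2f(x)\|+\sup_{x\ne y}\frac{\|D^2f(x)-D^2f(y)\|}{\|x-y\|^\beta}<\infty .
$$
Thus $C_b^{2+\beta}(H)$ is the space of bounded regular real functions on $H$, with norm $\sup|f|+N(f)$.

The drift is a map $B:\Lambda\to K$, and we write $B(r,x)=B(x)(r)\in H$. We assume:

* **(B1)** $B$ is regular.
* **(B2)** For each $x$, we have $B(r,x)\in H_r$ for a.e. $r$.
* **(B3)** For each $t$, if $x-y\in H_t$, then $B(r,x)=B(r,y)$ for a.e. $r<t$.

These are Assumptions 1–3 of Bondi and Flandoli [2]. The other bounds listed there follow from (B1) by the mean value inequality.

Let $W$ be a standard Brownian motion in $\mathbb R^m$. The noise coefficient is a deterministic family $\sigma(r)\in\mathcal L(\mathbb R^m;H)$, with columns $\sigma_j(r)=\sigma(r)e_j$. We assume:

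* **(S)** For each $j$, we have $\sigma_j\in K$ and $\sigma_j(r)\in H_r$ for a.e. $r$.

The noise in [2] is of Riemann–Liouville type: $m=d$ and
$$
\sigma_j(r)(\xi)=\Gamma(\alpha)^{-1}(\xi-r)^{\alpha-1}1_{\{\xi>r\}}\,e_j. \tag{1}
$$
It satisfies (S) for every $\alpha>1/2$.

Being Lipschitz, $B$ has a unique continuous extension to $H$, which we also denote by $B$. For $0\le s\le t\le T$ and $\phi\in H$, the lifted Volterra equation of [2] is the following equation for an $H$-valued random variable $w=w_t^{s,\phi}$:
$$
w=\phi+\int_s^tB(r,w)\,dr+\Sigma_{s,t},\qquad \Sigma_{s,t}=\int_s^t\sigma(r)\,dW_r. \tag{2}
$$
The backward Kolmogorov equation with terminal value $\Phi$ is
$$
u(t,\phi)=\Phi(\phi)+\int_t^T\langle\nabla u(r,\phi),B(r,\phi)\rangle\,dr+\frac12\int_t^T\operatorname{Tr}\big(D^2u(r,\phi)\sigma(r)\sigma(r)^*\big)\,dr. \tag{3}
$$

**The Bondi–Flandoli theorem** [2, Theorem 9]. *Let $\sigma$ be given by (1) with $\alpha\in(1/2,1)$. Assume (B1)–(B3), and also that:*

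1. *for some $p\in(2,(1-\alpha)^{-1})$, the map $B$ is Lipschitz and of linear growth from $(\Lambda,\|\cdot\|_{L^p})$ to $L^p((0,T)^2;\mathbb R^d)$;*
2. *$B(\cdot,\phi)\in C([0,T];H)$ for every $\phi\in\Lambda$.*

*If $\Phi\in C_b^{2+\beta}(H)$, then $u(t,\phi)=\mathbb E\,\Phi(w_T^{t,\phi})$ belongs to $L^\infty(0,T;C_b^{2+\beta}(H))\cap C([0,T]\times H)$ and satisfies (3) for all $t\in[0,T]$ and $\phi\in\Lambda$.*

As in [2, Lemma 11], membership in $L^\infty(0,T;C_b^{2+\beta}(H))$ means that the norm of $u(t,\cdot)$ is bounded in $t$. The range $\alpha\in[1,3/2)$ is covered by [2, Remark 4].

The proof in [2] is the only one I know. It follows the scheme of Da Prato–Zabczyk [4, Chapter 9] and Flandoli–Zanco [5]. It builds the flow on successive short intervals and proves the cocycle and Markov properties (Theorem 3, Corollary 4). It then solves the first and second variation equations, identifies their solutions with Fréchet derivatives, and transfers the estimates to $u$ (Theorems 5 and 6, Lemma 11). Finally, it sums Taylor expansions over a partition, controlling the errors by kernel estimates and stochastic integration in $L^p$ (Lemmas 7 and 8).

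There are related results in other frameworks. Viens and Zhang [8] proved a functional Itô formula for Volterra processes. The resulting path-dependent equations were solved for regular kernels in [9] and for Gaussian Volterra models in [3]. Gasteratos and Pannier [6] use variation equations to solve a Kolmogorov equation on a weighted Sobolev space, for singular convolution kernels and coefficients depending on the current value of the process.

## 2. The result

For $t\in[0,T]$ and $x\in H$, define
$$
G_t(x)=x-\int_0^tB(r,x)\,dr .
$$

**Theorem.** *Assume (B1)–(B3) and (S), and let $\Phi\in C_b^{2+\beta}(H)$.*

**(a)** *Each $G_t$ is a regular bijection of $H$ with regular inverse. Equation (2) has an almost surely unique solution. It lies in $L^2(\Omega;H)$ and equals*
$$
w_t^{s,\phi}=G_t^{-1}\big(G_s(\phi)+\Sigma_{s,t}\big). \tag{4}
$$

**(b)** *The function $u(t,\phi)=\mathbb E\,\Phi(w_T^{t,\phi})$ is continuous on $[0,T]\times H$, and*
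$$\sup_{t\in[0,T]}\|u(t,\cdot)\|_{C_b^{2+\beta}(H)}<\infty.$$

**(c)** *Equation (3) holds for every $t\in[0,T]$ and every $\phi\in H$.*

This contains the Bondi–Flandoli theorem. Hypotheses 1 and 2 are dropped, the noise is any one satisfying (S), and (3) holds on all of $H$.

The new ingredient is formula (4). The lifted state records its own past, so the drift accumulated up to time $t$ is a function of the present state, and $G_t$ subtracts it. As a result, $u$ is a Gaussian average of the single function $\Phi\circ G_T^{-1}$. The proof needs no variation equations for the stochastic flow, no Markov property, no partitions, and no $L^p$ or kernel estimates.

Removing a drift by a change of variables is a classical idea. It underlies Zvonkin's transformation [10] and the method of characteristics (see [7] for a stochastic version), both of which generally alter the noise coefficient. Solving an equation with additive noise path by path is also classical. The weighted norm in Step 2 is Bielecki's device [1].

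## 3. Proof

Besides basic calculus and integration, we use three textbook results:

* the contraction principle;
* the inverse function theorem: a $C^2$ map between Banach spaces has a $C^2$ local inverse wherever its derivative is invertible;
* Itô's formula for a $C^2$ function of a finite-dimensional Itô process.

We first record two elementary facts. If $f$ is regular, the mean value inequality shows that $f$ and $Df$ are Lipschitz and that
$$
\begin{aligned}
\|f(x+h)-f(x)-Df(x)h\|&\le N(f)\|h\|^2,\\
\|Df(x+h)-Df(x)-D^2f(x)[h,\cdot]\|&\le N(f)\|h\|^{1+\beta}.
\end{aligned} \tag{5}
$$
Next, the class of bounded $\beta$-Hölder maps contains the bounded Lipschitz maps. It is closed under continuous multilinear products and under precomposition with Lipschitz maps. Since
$$
D^2(f\circ g)=D^2f(g)[Dg,Dg]+Df(g)D^2g,
$$
a composition of regular maps is regular, and $N(f\circ g)$ is bounded in terms of $N(f)$ and $N(g)$.

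Fix $L>0$ with $N(B)\le L$.

### Step 1. Conditions (B1)–(B3) hold on $H$

This step is the density argument of [2]. Bounded linear and bilinear maps from $\Lambda$ to $K$ extend uniquely to $H$, with the same norms. So $B$, $DB$ and $D^2B$ are uniformly continuous maps from $\Lambda$ into the Banach spaces $K$, $\mathcal L(H;K)$ and $\mathcal L(H,H;K)$. They therefore extend continuously to $H$, with the same bounds.

The inequalities (5) for $B$ pass to the limit. They show that the extensions of $DB$ and $D^2B$ are the derivatives of the extension of $B$, which gives (B1) on $H$.

Conditions (B2) and (B3) are preserved under limits in $K$. They extend to $H$ because $\Lambda$ is dense in $H$ and $\Lambda\cap H_t$ is dense in $H_t$.

### Step 2. A deterministic inversion

For $s\le t$, put $F_{s,t}(x)=\int_s^tB(r,x)\,dr$, so that $G_t=I-F_{0,t}$. Integration over $(s,t)$ is a linear map $K\to H$ of norm at most $\sqrt T$. Hence $F_{s,t}$ and $G_t$ are regular, and $N(G_t)\le1+L\sqrt T$.

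**Lemma.** *The map $I-F_{s,t}$ is a bijection of $H$ with regular inverse.*

*Proof.* Write $F=F_{s,t}$. We show that $F$ is a contraction for the equivalent norm
$$
\|x\|_\lambda^2=\int_0^Te^{-\lambda\xi}|x(\xi)|^2\,d\xi,\qquad\lambda=4L^2.
$$
Let $z=x-y$ and $\delta=B(x)-B(y)$. For $\tau>0$, the functions $x$ and $y+1_{(0,\tau)}z$ agree on $(0,\tau\wedge T)$. So (B3) gives
$$
\int_0^{\tau\wedge T}\|\delta(r)\|^2\,dr\le\|B(y+1_{(0,\tau)}z)-B(y)\|_K^2\le L^2\int_0^{\tau\wedge T}|z(\xi)|^2\,d\xi .
$$
Multiply by $\lambda e^{-\lambda\tau}$ and integrate over $\tau\in(0,\infty)$ to get
$$
\int_0^Te^{-\lambda r}\|\delta(r)\|^2\,dr\le L^2\|z\|_\lambda^2. \tag{6}
$$
By (B2) and Cauchy–Schwarz, for a.e. $\xi$,
$$
|F(x)(\xi)-F(y)(\xi)|^2\le\Big(\int_0^\xi|\delta(r,\xi)|\,dr\Big)^2\le\frac{e^{\lambda\xi}}{\lambda}\int_0^Te^{-\lambda r}|\delta(r,\xi)|^2\,dr .
$$
Multiply by $e^{-\lambda\xi}$, integrate in $\xi$, and use (6). This gives
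$$\|F(x)-F(y)\|_\lambda\le\tfrac12\|x-y\|_\lambda.$$

By the contraction principle, $I-F$ is a bijection, and its inverse $S$ is $2$-Lipschitz for $\|\cdot\|_\lambda$. In that norm $DF(x)$ has operator norm at most $1/2$, so $I-DF(x)$ is invertible. By the inverse function theorem, $S$ is $C^2$. Differentiating $S=I+F\circ S$ twice gives
$$
DS=(I-DF(S))^{-1},\qquad D^2S[h,k]=DS\,D^2F(S)[DS\,h,DS\,k].
$$
Since $S$ is Lipschitz, $DS$ is bounded. The second formula then shows that $D^2S$ is bounded, so $DS$ is Lipschitz. Every factor in that formula is now bounded and $\beta$-Hölder, and hence so is $D^2S$. ∎

### Step 3. Removing the drift: proof of (a)

Equation (2) reads $(I-F_{s,t})(w)=\phi+\Sigma_{s,t}$. By the Lemma, it has exactly one solution for each value of the noise. The solution is a Lipschitz function of $\Sigma_{s,t}$, so it lies in $L^2(\Omega;H)$. The Lemma with $s=0$ gives the assertion about $G_t$.

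By (B3), the map $G_s$ commutes with translations in $H_s$:
$$
G_s(x+h)=G_s(x)+h\qquad(x\in H,\ h\in H_s). \tag{7}
$$
By (B2) and (S), both integrands in (2) take values in the closed subspace $H_s$. Hence $w-\phi\in H_s$ almost surely, and (7) gives
$$
G_t(w)=G_s(w)-F_{s,t}(w)=G_s(\phi)+(w-\phi)-F_{s,t}(w)=G_s(\phi)+\Sigma_{s,t}.
$$
This is (4).

### Step 4. Regularity: proof of (b)

Let $\Psi=\Phi\circ G_T^{-1}$, which is bounded and regular. By (4),
$$
u(t,\phi)=\mathbb E\,\Psi\big(G_t(\phi)+\Sigma_{t,T}\big). \tag{8}
$$
Put $v_t(x)=\mathbb E\,\Psi(x+\Sigma_{t,T})$. Apply (5) to $\Psi$ at the point $x+\Sigma_{t,T}$ and take expectations. This shows that $v_t$ is twice Fréchet differentiable, with
$$D^iv_t(x)=\mathbb E\,D^i\Psi(x+\Sigma_{t,T}),\qquad i=1,2.$$
Thus $\sup|v_t|\le\sup|\Phi|$ and $N(v_t)\le N(\Psi)$. It follows that $u(t,\cdot)=v_t\circ G_t$ is bounded in $C_b^{2+\beta}(H)$, uniformly in $t$.

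Let $J$ be the interval with endpoints $s$ and $t$. By (8) and the Itô isometry,
$$
|u(t,\phi)-u(s,\psi)|\le N(\Psi)\bigg[(1+L\sqrt T)\|\phi-\psi\|+\int_J\|B(r,\phi)\|\,dr+\Big(\sum_j\int_J\|\sigma_j(r)\|^2dr\Big)^{1/2}\bigg].
$$
The right side tends to zero as $(s,\psi)\to(t,\phi)$, so $u$ is continuous.

### Step 5. The equation: proof of (c)

Fix $\phi\in H$ and put $b(r)=B(r,\phi)$. The argument of $\Psi$ in (8) is
$$
Y_t:=G_t(\phi)+\Sigma_{t,T}=G_T(\phi)+\int_t^Tb(r)\,dr+\int_t^T\sigma(r)\,dW_r .
$$
Its coefficients are deterministic. Hence $\tau\mapsto Y_{T-\tau}$ is an Itô process driven by the Brownian motion $W_T-W_{T-\tau}$, in the filtration of the latter. It starts at $G_T(\phi)$ and has drift $b(T-\tau)$ and diffusion coefficient $\sigma(T-\tau)$. Since $\Psi(G_T(\phi))=\Phi(\phi)$, Itô's formula gives
$$
u(t,\phi)=\Phi(\phi)+\int_t^T\mathbb E\Big[D\Psi(Y_r)\,b(r)+\frac12\sum_jD^2\Psi(Y_r)[\sigma_j(r),\sigma_j(r)]\Big]dr. \tag{9}
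$$

In detail, take finite-rank orthogonal projections $P_n$ converging strongly to $I$, and apply the finite-dimensional Itô formula to $\Psi(P_nY_{T-\tau})$. The stochastic integral has mean zero, because $D\Psi$ is bounded and $\sigma_j\in K$. The remaining integrands are bounded by
$$N(\Psi)\Big(\|b(r)\|+\sum_j\|\sigma_j(r)\|^2\Big),$$
which is integrable in $r$. Dominated convergence as $n\to\infty$ yields (9).

It remains to identify the integrand. For $h\in H_r$ and $\varepsilon\in\mathbb R$, formulas (7) and (8) give
$$u(r,\phi+\varepsilon h)=\mathbb E\,\Psi(Y_r+\varepsilon h).$$
Differentiating once and twice at $\varepsilon=0$, we obtain
$$
\langle\nabla u(r,\phi),h\rangle=\mathbb E\,D\Psi(Y_r)h,\qquad D^2u(r,\phi)[h,h]=\mathbb E\,D^2\Psi(Y_r)[h,h].
$$
By (B2) and (S), these identities apply to $h=b(r)$ and $h=\sigma_j(r)$ for a.e. $r$. Finally,
$$
\sum_jD^2u(r,\phi)[\sigma_j(r),\sigma_j(r)]=\operatorname{Tr}\big(D^2u(r,\phi)\sigma(r)\sigma(r)^*\big).
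$$
So (9) is exactly (3), and the theorem is proved. ∎

## 4. Remarks

**Properties of the flow.** The flow properties on which the proof in [2] rests were not used above, but they can be read off from (4). That formula holds path by path, so it also applies to random initial data.

* The map $\phi\mapsto w_t^{s,\phi}$ is almost surely a regular bijection with regular inverse, being the composition of $G_s$, a translation and $G_t^{-1}$.
* The cocycle property is the identity $\Sigma_{s,r}+\Sigma_{r,t}=\Sigma_{s,t}$.
* For $\phi\in H$, the process $t\mapsto w_t^{s,\phi}$ is Markov, because $G_t(w_t^{s,\phi})$ has independent increments and each $G_t$ is a deterministic homeomorphism.

**The hypotheses are strictly weaker.** Take $k\in L^2(0,T)$, $A\in L^\infty(0,T;\mathbb R^{d\times d})$ and $a\in H$, and set
$$
B(r,x)(\xi)=1_{\{\xi>r\}}\,k(\xi-r)\big(A(r)x(r)+a(r)\big).
$$
This is a continuous affine map into $K$ satisfying (B2) and (B3), so the Theorem applies. With $A=0$, hypothesis 1 fails if $a$ is a nonzero constant and $k$ lies in no $L^p(0,T/2)$ with $p>2$. Hypothesis 2 fails if $A=0$, $k=1$ and $a$ has a jump in $(0,T)$.
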